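\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KG}{\mathit{KG}}

\begin{document}

\title{{\bf An asymptotic formula for the b-chromatic number of Kneser
graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The b-chromatic number of a graph is the greatest number of colors in
a proper coloring where each color has a representative adjacent to
all the other colors.  We prove that, for every fixed $k\ge 2$, the
Kneser graph $\KG(n,k)$ has b-chromatic number
$\bigl(\frac{1}{k+1}+o(1)\bigr)\binom nk$.  For $k\ge 3$, the earlier
bounds placed the coefficient between $2^{1-k}$ and $1/3$.  We also
prove that such a coloring exists with every number of colors from the
chromatic number up to $1-o(1)$ times the b-chromatic number.
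\end{abstract}

\section{Introduction}

By a \emph{coloring} of a graph $G$ we mean a partition of its vertices
into non-empty stable sets, called color classes.  The least possible
number of classes is the chromatic number $\chi(G)$.  A vertex is a
\emph{b-vertex} if it has a neighbor in each class other than its own.
When some class has no b-vertex, its vertices can be distributed among
the other classes, and one color is saved.  The colorings to which this
improvement does not apply are the \emph{b-colorings}.  Irving and
Manlove \cite{im} introduced the \emph{b-chromatic number} $b(G)$, the
greatest number of classes in a b-coloring of $G$.  A graph need not
have a b-coloring with $t$ colors for every $t$ between $\chi(G)$ and
$b(G)$; if it does, it is called \emph{b-continuous}.  See \cite{jp}
for a survey.

For $n\ge 2k$, the \emph{Kneser graph} $\KG(n,k)$ has as vertices the
$k$-subsets of $[n]=\{1,\ldots,n\}$, two of them being adjacent when
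they are disjoint.  Lov\'asz \cite{lov} proved that its chromatic number
is $n-2k+2$.  Javadi and Omoomi \cite{jo} took up the problem of finding
its b-chromatic number.  They solved it for $k=2$ and for $n=2k+1$, and
they conjectured that $b(\KG(n,k))$ has order $n^k$ when $k$ is fixed.
Hajiabolhassan \cite{haj} proved this conjecture, and upper bounds were
then given by Balakrishnan and Kavaskar \cite{bk} and by Shaebani
\cite{sh2}.  These results leave the leading coefficient undetermined
for every $k\ge 3$.  We determine it for all $k$.

\begin{theorem}\label{thm:main}
For every fixed $k\ge 2$, as $n$ tends to infinity,
\[
b(\KG(n,k))=\Bigl(\frac{1}{k+1}+o(1)\Bigr)\binom nk .
\]
\end{theorem}

The proof gives exact control of the number of colors, and so it also
shows that Kneser graphs are b-continuous in an asymptotic sense.

\begin{theorem}\label{thm:cont}
Let $k\ge 2$ and $0<\varepsilon<1$, and let $n$ be large enough.  Then
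$\KG(n,k)$ has a b-coloring with $t$ colors for every integer $t$ with
\[
n-2k+2\le t\le \frac{1-\varepsilon}{k+1}\binom nk .
\]
\end{theorem}

The case $k=2$ of both theorems is contained in the following result.

\begin{theorem}[Javadi and Omoomi \cite{jo}]\label{thm:jo}
We have $b(\KG(n,2))=n^2/6+O(n)$, and $\KG(n,2)$ is b-continuous for
$n\ge 17$.
\end{theorem}

For fixed $k\ge 3$ and large $n$, the best earlier bounds that we know
of are these.

\begin{theorem}[Hajiabolhassan \cite{haj}]\label{thm:haj}
For $k\ge 3$ we have $b(\KG(n,k))\ge 2\binom{\lfloor n/2\rfloor}{k}$.
\end{theorem}

\begin{theorem}[Shaebani \cite{sh2}]\label{thm:sh}
We have $b(\KG(n,k))\le \frac13\binom nk+\frac{2n}{3}$.
\end{theorem}

Theorem~\ref{thm:main} lowers the coefficient of the upper bound for
every $k\ge 3$.  It shows that the lower bound is asymptotically exact
for $k=3$, and multiplies it by $2^{k-1}/(k+1)$ for $k\ge 4$.

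Our upper bound is a short count.  For the lower bound we divide most
of the $k$-sets into classes of size $k+1$ of one special shape.  These
are placed with the help of a sparse random graph on the ground set, so
that every member of one class has a neighbor in each of the others.
The $k$-sets that are left over are then colored by means of a small
reserve of points.

We end this section with our terminology.  Elements of the ground set
are called \emph{points}.  A family of sets is \emph{intersecting} if
every two of its members meet; thus the stable sets of $\KG(n,k)$ are
the intersecting families.  A set is a \emph{transversal} of a family
if it meets every member.  A $k$-set has a neighbor in a color class
exactly when it is not a transversal of that class.  So \emph{a $k$-set
is a b-vertex if and only if it is a transversal of no class other than
its own}.  We write $X+v$ for $X\cup\{v\}$, $X-v$ for
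$X\setminus\{v\}$, and $X\triangle Y$ for the symmetric difference.

\section{Some lemmas}

The first lemma gives the upper bound in Theorem~\ref{thm:main}.  For
$k=2$ it coincides with Theorem~\ref{thm:sh}.

\begin{lemma}\label{lem:upper}
For $k\ge 2$ and $n\ge 2k$,
\[
b(\KG(n,k))\le \frac{1}{k+1}\binom nk+\frac{k}{k+1}\binom{n}{k-1}.
\]
\end{lemma}
\emph{Proof.} Let ${\cal C}_1,\ldots,{\cal C}_t$ be the classes of a
b-coloring, and pick a b-vertex $F_i$ in each ${\cal C}_i$.  Call the
index $i$ \emph{exceptional} if some $(k-1)$-subset $P_i$ of $F_i$ is a
transversal of ${\cal C}_i$.  In that case no $F_j$ with $j\neq i$
contains $P_i$, because $F_j$ is not a transversal of ${\cal C}_i$.  So
the sets $P_i$ are distinct, and the number $t'$ of exceptional indices
is at most $\binom{n}{k-1}$.

Now let $i$ be any other index.  For each $v\in F_i$, some member of
${\cal C}_i$ is disjoint from $F_i-v$.  Since ${\cal C}_i$ is
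intersecting, this member meets $F_i$ exactly in $v$.  The $k$ members
so obtained are different from each other and from $F_i$, so
$|{\cal C}_i|\ge k+1$.  Hence $t'+(k+1)(t-t')\le\binom nk$, which gives
the bound.  $\Box$

\medskip

The next lemma is due to Shaebani, and the map in its proof goes back
to Stahl \cite{sta}.  We include the short argument.

\begin{lemma}[\cite{sh1}]\label{lem:lift}
If $\KG(n,k)$ has a b-coloring with $t$ colors, then so does
$\KG(n+2,k+1)$.
\end{lemma}
\emph{Proof.} Let $A$ be a $(k+1)$-subset of $[n+2]$.  If $A$ contains
both $n+1$ and $n+2$, let $f(A)$ consist of $A\cap[n]$ and the largest
point of $[n]\setminus A$.  Otherwise let $f(A)=A-\max A$.  In both
cases $f(A)$ is a $k$-subset of $[n]$.

If $A$ and $B$ are disjoint, then so are $f(A)$ and $f(B)$.  This is
clear unless, say, $A$ contains $n+1$ and $n+2$.  In that case
$B\subseteq[n]\setminus A$, so the point added to $A$ either lies
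outside $B$ or is $\max B$.

Give each set $A$ the color of $f(A)$.  If $X$ is a b-vertex of
$\KG(n,k)$, then $X\cup\{n+1\}$ is a b-vertex of the same color, since
it is adjacent to $Y\cup\{n+2\}$ for every neighbor $Y$ of $X$.  $\Box$

\medskip

We will use two probabilistic results.

\begin{lemma}[McDiarmid \cite{mcd}]\label{lem:mcd}
Let $X$ be a function of independent random variables such that
changing the $i$-th variable changes $X$ by at most $c_i$.  Then, for
$a>0$, the probability that $|X-\mathbb{E}X|\ge a$ is at most
$2\exp(-2a^2/\sum_i c_i^2)$.
\end{lemma}

The second one is a form of the R\"odl nibble.  In a hypergraph, the
\emph{codegree} of two distinct vertices is the number of edges that
contain both.  A \emph{weight function} $w$ gives a non-negative number
to each edge, and $w(M)$ is the total weight of a set $M$ of edges.

\begin{lemma}[Ehard, Glock, Joos \cite{egj}]\label{lem:egj}
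Let $0<\delta<1$ and $r\ge 2$, and put $\xi=\delta/(50r^2)$.  The
following holds for all large enough $\Delta$.  Let $H$ be an
$r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most
$\Delta^{1-\delta}$, and at most $\exp(\Delta^{\xi^2})$ edges.  Let
$\cal W$ be a set of at most $\exp(\Delta^{\xi^2})$ weight functions,
each of which satisfies $w(E(H))\ge\Delta^{1+\delta}\max_e w(e)$.  Then
$H$ has a matching $M$ such that
$w(M)\ge(1-\Delta^{-\xi})\,w(E(H))/\Delta$ for every $w\in{\cal W}$.
\end{lemma}

\section{Classes that contain a simplex}

Throughout this section and the next, $k\ge 3$ is fixed.

A \emph{simplex} is a family $\{F_0,\ldots,F_k\}$ of $k$-sets of the
following form: there are distinct points $x_{ij}=x_{ji}$, one for each
edge $ij$ of the complete graph on $\{0,\ldots,k\}$, and
$F_i=\{x_{ij}\mid j\neq i\}$.  Any two members of a simplex have exactly
one common point.  Two points of the simplex are \emph{opposite} if no
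member contains both, that is, if they correspond to disjoint edges.

Let $D$ be a graph whose vertices are the points.  A set of points is
\emph{clean} if it contains no edge of $D$.  A simplex is \emph{good}
if its members are clean and every two opposite points of it are
adjacent in $D$.

\begin{lemma}\label{lem:simplex}
If a clean set $X$ with at most $k$ points is a transversal of a good
simplex, then $X$ is a member of that simplex.
\end{lemma}
\emph{Proof.} Consider the edges $ij$ with $x_{ij}\in X$.  They cover
$\{0,\ldots,k\}$ because $X$ is a transversal.  No two of them are
disjoint, because $X$ is clean.  So they form a triangle or a star.  As
$k+1\ge 4$, they form a star with $k$ edges.  If $i$ is its center,
then $X=F_i$.  $\Box$

\medskip

A \emph{packing} is a collection of good simplices no two of which have
a common member.  A $k$-set is \emph{uncovered} if it belongs to no
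simplex of the packing.

\begin{theorem}\label{thm:pack}
Let $\gamma>0$, and let $V$ be a set of $m$ points, where $m$ is large
enough.  Then there are a graph $D$ on $V$ and a packing such that every
point lies in at most $\gamma m^{k-1}$ uncovered $k$-subsets of $V$.
\end{theorem}
\emph{Proof.} Put $p=\min\{\gamma/6,\,1/(6\,k!)\}$ and $d=\binom k2$.
The constants implied in this proof depend only on $k$ and $p$.  Let
$D$ be the random graph on $V$ in which each pair is an edge with
probability $p$, independently.

Consider a $k$-set $F=\{x_{01},\ldots,x_{0k}\}$.  The simplices that
have $F$ as a member correspond bijectively to the choices of distinct
points $x_{ij}\in V\setminus F$ for $1\le i<j\le k$.  There are
$(1+o(1))m^d$ such choices.  Let $X_F$ count those in which all opposite
pairs are edges of $D$, and all other pairs of points of the simplex,
except possibly pairs inside $F$, are non-edges.  If $F$ is clean, then
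$X_F$ is the number of good simplices that have $F$ as a member.  The
expectation $\mu$ of $X_F$ does not depend on $F$, and
$\mu=\Theta(m^d)$.  We claim that $D$ can be chosen so that:
\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:reg}
$|X_F-\mu|\le p\mu$ for every $k$-set $F$, and $D$ has maximum degree at
most $2pm$.
\end{minipage}\end{equation}
Pairs inside $F$ have no effect on $X_F$.  There are at most $km$ pairs
with one point in $F$, and changing one of them changes $X_F$ by at most
$dm^{d-1}$.  There are at most $m^2$ other pairs, and changing one of
them changes $X_F$ by at most $d^2m^{d-2}$.  The squares of these bounds
add up to $O(m^{2d-1})$.  By Lemma~\ref{lem:mcd}, the condition on $X_F$
fails with probability $\exp(-\Omega(m))$.  The same lemma gives the
same estimate for the degree of a given point.  There are only $O(m^k)$
conditions, so (\ref{eq:reg}) follows.  Fix such a graph $D$.

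For a point $v$, let $c_v$ be the number of clean $k$-sets that contain
$v$.  Then:
\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:dirty}
At most $3pm^{k-1}$ of the $k$-sets that contain $v$ are not clean, and
$c_v=\Theta(m^{k-1})$.
\end{minipage}\end{equation}
Indeed, at most $2pm\cdot m^{k-2}$ of these sets contain an edge of $D$
at $v$.  Since $D$ has at most $pm^2$ edges, at most $pm^2\cdot m^{k-3}$
of them contain another edge.  The estimate for $c_v$ follows because
$3p\le 1/(2\,k!)$.  This proves (\ref{eq:dirty}).

Let $H$ be the $(k+1)$-uniform hypergraph whose vertices are the clean
$k$-sets and whose edges are the good simplices.  Put $\Delta=(1+p)\mu$
and $\delta=1/d$.  For each point $v$, let $w_v$ give to a simplex the
number of its members that contain $v$, which is $0$ or $2$.
\begin{equation}\label{eq:hyp}
\mbox{$H$ and the functions $w_v$ satisfy the hypotheses of
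Lemma~\ref{lem:egj}.}
\end{equation}
The degrees of $H$ are at most $\Delta$ by (\ref{eq:reg}).  Prescribing
a second member of a simplex confines $k-1\ge 2$ of the $d$ points
outside the first member to a given $k$-set.  So the codegrees are
$O(m^{d-2})$, whereas $\Delta^{1-\delta}=\Theta(m^{d-1})$.  The numbers
of edges and of weight functions are polynomial in $m$.  Finally,
$w_v(E(H))$ is the sum of the degrees of the clean sets that contain
$v$, so
\[
w_v(E(H))\ge(1-p)\mu c_v=\Theta(m^{d+k-1}),
\]
whereas $2\Delta^{1+\delta}=\Theta(m^{d+1})$.  This proves
(\ref{eq:hyp}).

The matching $M$ given by Lemma~\ref{lem:egj} is a packing.  The number
of sets through $v$ that it covers is
\[
w_v(M)\ge(1-o(1))\,\frac{1-p}{1+p}\,c_v\ge(1-3p)c_v .
\]
By (\ref{eq:dirty}), at most $3pc_v+3pm^{k-1}\le\gamma m^{k-1}$ sets
through $v$ are uncovered.  $\Box$

\section{Colorings that extend a plan}

By Lemma~\ref{lem:simplex}, the simplices of a packing are the classes
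of a b-coloring of the subgraph that they cover.  We cannot simply give
new colors to the uncovered sets, since the old b-vertices must have
neighbors in the new classes.  We deal with this in two steps.

Let $V$ be a set of points.  A \emph{plan} on $V$ consists of pairwise
disjoint $(k-1)$-subsets $Z_1,\ldots,Z_{k+2}$ of $V$, a partition of the
$k$-subsets of $V$ into intersecting families called \emph{parts}, and a
member of each part called its \emph{leader}.  Each part is declared
\emph{open} or \emph{closed}, and we require the following, where the
\emph{span} of a part is the union of its members.
\begin{enumerate}
\item
Every open part is either a \emph{single} $\{F\}$, or a \emph{couple}
$\{F,F'\}$ with $|F\cap F'|=k-1$.
\item
Distinct couples have disjoint spans.
\item
No closed part has as a transversal the leader of another part or one
of the sets $Z_1,\ldots,Z_{k+2}$.
\end{enumerate}
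The \emph{load} of the plan is the greatest number of open parts whose
spans contain one point.

\begin{lemma}\label{lem:plan}
For every $\beta>0$ there is $\rho>0$ with the following property.  If
$m$ is large enough and $s$ is an integer with
\[
\frac1{k+1}\binom mk+\rho m^k\le s\le\frac1{k+1}\binom mk+2\rho m^k,
\]
then there is a plan on $m$ points with exactly $s$ parts and with load
at most $\beta m^{k-1}$.
\end{lemma}
\emph{Proof.} Put $q=(k-1)(2k+3)$, and choose $\rho,\gamma>0$ such that
\[
\Bigl(4+\frac{15k^2}{\beta}\Bigr)\rho<\frac{1}{2(k+1)!}
\qquad\mbox{and}\qquad
\gamma\le\min\Bigl\{\rho,\ \frac\beta4,\
\frac{1}{2\,k!\binom qk}\Bigr\}.
\]
Take the graph $D$ and the packing given by Theorem~\ref{thm:pack}.  At
most $\gamma m^k$ sets are uncovered, so on average a set of $q$ points
contains less than one of them.  Hence some set $Q$ of $q$ points
contains none, and $Q$ is clean.  Split $Q$ into sets
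$Z_1,\ldots,Z_{k+2}$ of size $k-1$ and sets $U_1,\ldots,U_{k-1}$ of size
$k+1$.  Choose two distinct $k$-subsets $A_j,A'_j$ of each $U_j$.

Discard the at most $2k-2$ simplices that have some $A_j$ or $A'_j$ as a
member.  Let $M$ be the remaining packing and $L$ the family of sets
that it leaves uncovered.  Every point lies in at most $2\gamma m^{k-1}$
sets of $L$.  Therefore
\begin{equation}\label{eq:LM}
|L|\le\gamma m^k\qquad\mbox{and}\qquad
|M|=\frac{\binom mk-|L|}{k+1}\ge\frac{m^k}{2(k+1)!}.
\end{equation}

Declare each simplex of $M$ a closed part, with any of its members as
leader.  Then examine the sets of $L$ one after the other.  If the set
under examination is a transversal of some current closed part, add it
to one such part; that part remains intersecting.  Otherwise make it a
single.  We claim that:
\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:first}
The result is a plan, and every clean set of $L$ is a single.
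\end{minipage}\end{equation}
A set that was made a single was not a transversal of any closed part
at that time, and it cannot become one, since the closed parts only
grow.  By Lemma~\ref{lem:simplex}, a clean set of at most $k$ points is
a transversal of a closed part only if it is a member of the simplex
from which that part started.  This applies to the leaders of the
closed parts, to the sets $Z_g$, and to the clean sets of $L$, and
proves (\ref{eq:first}).

Let $s_0$ be the number of parts of this plan.  It lies between $|M|$
and $|M|+|L|$, so (\ref{eq:LM}) gives $0\le s-s_0\le 3\rho m^k$.  Put
$h=\lceil(s-s_0)/k\rceil$; then $h\le 3\rho m^k$.

A simplex of $M$ to which nothing was added may be \emph{broken}, that
is, replaced with $k+1$ singles.  By Lemma~\ref{lem:simplex} this gives
a plan again, with $k$ more parts.
\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:break}
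We can break $h$ simplices in such a way that each point lies in at
most $\beta m^{k-1}/4$ of them.
\end{minipage}\end{equation}
Choose them one at a time.  Call a point \emph{full} if it lies in
$\lfloor\beta m^{k-1}/4\rfloor$ of the simplices already broken; this
number is at least $\beta m^{k-1}/5$.  A simplex has at most $k^2$
points, so at any stage at most $15k^2\rho m/\beta$ points are full.
Each point lies in at most $m^{k-1}$ simplices of $M$.  So the number of
simplices of $M$ that were enlarged, are already broken, or contain a
full point is at most
\[
\Bigl(\gamma+3\rho+\frac{15k^2\rho}{\beta}\Bigr)m^k .
\]
This is less than $|M|$ by (\ref{eq:LM}), so another choice is always
available.  This proves (\ref{eq:break}).

The plan now has $s+r$ parts, where $0\le r\le k-1$.  By
(\ref{eq:first}), all the sets $A_j$ and $A'_j$ are singles.  For
$j=1,\ldots,r$, merge $A_j$ and $A'_j$ into a couple with leader $A_j$.
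We obtain a plan with $s$ parts.  A point lies in at most two members
of a simplex, and merging does not increase the load, so the load is at
most $2\gamma m^{k-1}+\beta m^{k-1}/2\le\beta m^{k-1}$.  $\Box$

\begin{theorem}\label{thm:ext}
Let $n\ge m\ge 2k$.  Suppose that there is a plan on $m$ points with $s$
parts and load $\lambda$, and that
\[
\binom{\lfloor(n-m)/(k+2)\rfloor}{k-1}\ge(k+1)\lambda .
\]
Then $\KG(n,k)$ has a b-coloring with exactly $n-m+s$ colors.
\end{theorem}
\emph{Proof.} Let the plan be on $V=[m]$.  Split $W=[n]\setminus V$ into
sets $W_1,\ldots,W_{k+2}$, each with at least
$\lfloor(n-m)/(k+2)\rfloor$ points.

The span of an open part has at most $k+1$ points, so it is disjoint
from some $Z_g$.  Choose such an index $g$, and give the part a
\emph{tag} $T$, which is a $(k-1)$-subset of $W_g$.  The span of an open
part meets the spans of fewer than $(k+1)\lambda$ others.  So we can
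choose the tags greedily in such a way that two open parts whose spans
meet have different tags.

We enlarge each open part by $k$ sets, called its \emph{supports}.
\begin{itemize}
\item
For a single $\{F\}$ with tag $T$, they are the sets $T+v$ with
$v\in F$.
\item
For a couple $\{F,F'\}$ with tag $T$, they are the sets $T+v$ with
$v\in F\cap F'$, and the set $(T-\max T)\cup(F\triangle F')$.
\end{itemize}
The supports of a part all contain $T-\max T$, which is not empty since
$k\ge3$, and they meet the original members of the part.  So the
enlarged part is intersecting.  No set is a support of two parts: for
supports with one point in $V$ this follows from the choice of the
tags, and for those with two points in $V$ it follows from item~2 in
the definition of a plan.

Every $k$-set that is not yet in a part meets $W$.  For $w\in W$, let
${\cal S}_w$ consist of those remaining sets whose least point in $W$ is
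$w$.  The closed parts, the enlarged open parts and the families
${\cal S}_w$ are $n-m+s$ stable sets that partition $\KG(n,k)$.  We will
find a b-vertex in each of them.

\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:open}
If $X\subseteq V$ has at most $k$ points and is a transversal of an
enlarged open part, then $X$ is an original member of that part.
\end{minipage}\end{equation}
For a single $\{F\}$, the supports force $X$ to contain $F$.  For a
couple $\{F,F'\}$, they force $X$ to contain $F\cap F'$ and a point of
$F\triangle F'$.  This proves (\ref{eq:open}).

\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:star}
If $w\in W$ and $X$ is a $k$-set with $w\notin X$, then $X$ is not a
transversal of ${\cal S}_w$.
\end{minipage}\end{equation}
The set $V\setminus X$ has at least $k$ points, so it contains two
distinct $(k-1)$-sets $Y,Y'$ that meet.  If a support has only one point
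in $W$, then its intersection with $V$ is the symmetric difference of a
couple.  These differences are pairwise disjoint.  So one of $Y+w$ and
$Y'+w$ is not a support.  That set belongs to ${\cal S}_w$ and is
disjoint from $X$, which proves (\ref{eq:star}).

By item~3 in the definition of a plan, together with (\ref{eq:open})
and (\ref{eq:star}), every leader is a b-vertex.  It remains to treat
the families ${\cal S}_w$.

\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:bw}
For $w\in W_g$, the set $B=Z_g+w$ belongs to ${\cal S}_w$ and is a
b-vertex.
\end{minipage}\end{equation}
A support that contains $w$ comes from a part whose span is disjoint
from $Z_g$, and so is itself disjoint from $Z_g$.  Hence $B$ is not a
support, and $B\in{\cal S}_w$.  By item~3, $B$ is not a transversal of a
closed part.  By (\ref{eq:star}), it is not a transversal of any
${\cal S}_{w'}$ with $w'\neq w$.  Now consider an enlarged open part,
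with tag $T$.  If $w\in T$, then $B$ is disjoint from the leader of the
part.  If $w\notin T$, then no member of the part contains $w$, so $B$
can be a transversal only if $Z_g$ is one.  Since $|Z_g|=k-1$, this is
excluded by (\ref{eq:open}).  This proves (\ref{eq:bw}), and with it the
theorem.  $\Box$

\section{Proof of the main result}\label{sec:main}

By Theorem~\ref{thm:jo} we may assume that $k\ge 3$.  The upper bound is
Lemma~\ref{lem:upper}.  For the lower bound, let $0<\varepsilon<1$.  We
prove the following stronger statement.
\begin{equation}\begin{minipage}{0.85\linewidth}\label{eq:range}
There is a constant $c=c(k,\varepsilon)$ such that, for large $n$, the
graph $\KG(n,k)$ has a b-coloring with $t$ colors for every integer $t$
with $n+c\le t\le\frac{1-\varepsilon}{k+1}\binom nk$.
\end{minipage}\end{equation}
Choose $0<\eta<1$ with $(1-\eta)^k>1-\varepsilon$.  Then choose
$\beta>0$ so small that, for all large $m$,
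\begin{equation}\label{eq:beta}
\binom{\lfloor\eta m/(k+2)\rfloor}{k-1}\ge(k+1)\beta m^{k-1}.
\end{equation}
Let $\rho$ be given by Lemma~\ref{lem:plan}, and put
\[
a_m=\frac1{k+1}\binom mk+\rho m^k-m .
\]
We have $a_{m+1}-a_m=O(m^{k-1})$.  So there is $m_0\ge 2k$ such that,
for all $m\ge m_0$, Lemma~\ref{lem:plan} applies, (\ref{eq:beta}) is
true, and $a_{m+1}\le a_m+\rho m^k$.  Put $c=a_{m_0}$ and
$m_1=\lfloor(1-\eta)n\rfloor$.  For large $n$ we have $m_1>m_0$ and
\[
n+a_{m_1}\ge\frac1{k+1}\binom{m_1}{k}>\frac{1-\varepsilon}{k+1}\binom nk .
\]

Let $t$ be as in (\ref{eq:range}).  There is an integer $m$ with
$m_0\le m<m_1$ and $a_m\le t-n<a_{m+1}$.  Then $s=t-n+m$ is in the range
of Lemma~\ref{lem:plan}, so there is a plan on $m$ points with $s$ parts
and load at most $\beta m^{k-1}$.  Since $n-m\ge\eta n\ge\eta m$,
inequality (\ref{eq:beta}) allows us to apply Theorem~\ref{thm:ext}.  It
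gives a b-coloring with $n-m+s=t$ colors.  This proves (\ref{eq:range}).
As $\varepsilon$ is arbitrary, Theorem~\ref{thm:main} follows.  $\Box$

\section{Prescribing the number of colors}

\emph{Proof of Theorem~\ref{thm:cont}.} For $k=2$ this is
Theorem~\ref{thm:jo}, so let $k\ge 3$.  By (\ref{eq:range}), only the
values $n-2k+2\le t<n+c$ remain.  The graph $\KG(n-2k+4,2)$ has
chromatic number $n-2k+2$.  For large $n$, Theorem~\ref{thm:jo} shows
that it is b-continuous and that its b-chromatic number exceeds $n+c$.
So it has a b-coloring with $t$ colors.  Applying Lemma~\ref{lem:lift}
$k-2$ times, we obtain a b-coloring of $\KG(n,k)$ with $t$ colors.
$\Box$

\medskip

Thus, for fixed $k$, any number of colors that is missing between
$\chi(\KG(n,k))$ and $b(\KG(n,k))$ is within $o(n^k)$ of the latter.
For $k\ge 3$, our method does not decide whether any number is missing,
and it does not give the exact value of $b(\KG(n,k))$.  When $k=3$,
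Theorem~\ref{thm:haj} and Lemma~\ref{lem:upper} give the sharper
estimate $b(\KG(n,3))=\frac14\binom n3+O(n^2)$.  We do not know whether
the error term in Theorem~\ref{thm:main} is $O(n^{k-1})$ for $k\ge 4$.

\begin{thebibliography}{99}

\bibitem{bk}
R.~Balakrishnan and T.~Kavaskar.
b-coloring of Kneser graphs.
\emph{Discrete Applied Mathematics} 160 (2012), 9--14.

\bibitem{egj}
S.~Ehard, S.~Glock and F.~Joos.
Pseudorandom hypergraph matchings.
\emph{Combinatorics, Probability and Computing} 29 (2020), 868--885.

\bibitem{haj}
H.~Hajiabolhassan.
On the b-chromatic number of Kneser graphs.
\emph{Discrete Applied Mathematics} 158 (2010), 232--234.

\bibitem{im}
R.~W.~Irving and D.~F.~Manlove.
The b-chromatic number of a graph.
\emph{Discrete Applied Mathematics} 91 (1999), 127--141.

\bibitem{jp}
M.~Jakovac and I.~Peterin.
The b-chromatic number and related topics---a survey.
\emph{Discrete Applied Mathematics} 235 (2018), 184--201.

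\bibitem{jo}
R.~Javadi and B.~Omoomi.
On b-coloring of the Kneser graphs.
\emph{Discrete Mathematics} 309 (2009), 4399--4408.

\bibitem{lov}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
\emph{Journal of Combinatorial Theory, Series A} 25 (1978), 319--324.

\bibitem{mcd}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics 1989}, Cambridge University Press,
1989, 148--188.

\bibitem{sh1}
S.~Shaebani.
On b-continuity of Kneser graphs of type $KG(2k+1,k)$.
\emph{Ars Combinatoria} 119 (2015), 143--147.

\bibitem{sh2}
S.~Shaebani.
A note on b-coloring of Kneser graphs.
\emph{Discrete Applied Mathematics} 257 (2019), 368--369.

\bibitem{sta}
S.~Stahl.
$n$-tuple colorings and associated graphs.
\emph{Journal of Combinatorial Theory, Series B} 20 (1976), 185--203.

\end{thebibliography}

\end{document}
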